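\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\le{\leqslant}\def\ge{\geqslant}\def\eps{\varepsilon}
\def\d{\,{\rm d}}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\N{\mathbb N}\def\C{\mathbb C}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}
\def\bu{\mathbf u}\def\bv{\mathbf v}\def\bk{\mathbf k}
\def\be{\mathbf e}\def\br{\mathbf r}\def\bb{\mathbf b}\def\bzero{\mathbf 0}
\def\btet{\boldsymbol\theta}\def\bxi{\boldsymbol\xi}
\def\cT{\mathcal T}\def\cQ{\mathcal Q}\def\cD{\mathcal D}
\def\cC{\mathcal C}\def\cV{\mathcal V}
\def\fB{\mathfrak B}\def\fS{\mathfrak S}\def\fJ{\mathfrak J}
\def\meas{\mathrm{meas}}\def\SL{\mathrm{SL}}

\begin{document}
\title[Tangent lattices on a hypersurface]{Freeness and tangent lattices of rational points on a smooth hypersurface}
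\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\mathbb P^{n-1}$ be a smooth hypersurface of degree $d\ge3$ over $\Q$, where $n\ge d^22^{d+1}$. Let $\kappa<1$. We prove, with a power saving, that almost all rational points of $X$ have freeness at least $\kappa$, in the sense of Peyre. Freeness never exceeds $1$, so this range of $\kappa$ is complete. We also show that the tangent lattices at these points obey Siegel's mean value formula. Finally, we find the order of magnitude of the number of rational points of bounded maximal slope.
\end{abstract}
\maketitle

\section{Introduction}

Peyre \cite{Pey2017} attaches to each rational point of a Fano variety a number in $[0,1]$, its \emph{freeness}, which records how evenly the tangent lattice at that point is shaped. On a Grassmannian, almost all points have freeness arbitrarily close to $1$, by work of Browning, Horesh and Wilsch \cite{BHW2022}. One expects the same on a hypersurface of low degree; compare the heuristic in \cite[\S3]{BS2020}. There Browning and Sawin \cite{BS2020} showed that almost all points have freeness bounded away from zero, but their bound stops short of $1$. We close this gap for hypersurfaces of large dimension.

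Let $F\in\Z[x_1,\ldots,x_n]$ be a nonsingular form of degree $d\ge3$, defining $X\subset\mathbb P^{n-1}$, and put
\[
m=n-2,\qquad \delta=\frac{d-2}{n-2}.
\]
Represent $x\in X(\Q)$ by a primitive vector $\bx\in\Z^n$, and let $H(x)=|\bx|$ be its Euclidean length. Write $\by_\perp$ for the component of $\by$ orthogonal to $\bx$, and set
\begin{align*}
\cT_x&=\{\by\in\R^n:\by\cdot\bx=\by\cdot\nabla F(\bx)=0\},\\
\Lambda_x&=\{\by_\perp:\by\in\Z^n,\ \by\cdot\nabla F(\bx)=0\}.
\end{align*}
The first definition also makes sense for real points. As $F$ is nonsingular, we have $|\nabla F(\bx)|\asymp|\bx|^{d-1}$, and for primitive $\bx$ the greatest common divisor $g(\bx)$ of the entries of $\nabla F(\bx)$ divides a fixed $\Delta\in\N$. Thus $\Lambda_x$ is a lattice of rank $m$ in $\cT_x$, and
\begin{equation}\label{det}
\det\Lambda_x=\frac{|\nabla F(\bx)|}{g(\bx)|\bx|}\asymp H(x)^{m\delta}.
\end{equation}
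The \emph{tangent lattice} at $x$ is $T_x=H(x)^{-1}\Lambda_x$; see \cite[\S3]{BS2020}. Let $\mu_1(x)\ge\ldots\ge\mu_m(x)$ be its slopes, in the sense of Bost. Writing $\lambda_1$ for the first minimum of a lattice, all we need to know about them is that
\begin{equation}\label{slopes}
\begin{split}
h(x):=\sum_{i\le m}\mu_i(x)&=-\log\det T_x=(n-d)\log H(x)+O(1),\\
\mu_1(x)&=-\log\lambda_1(T_x)+O(1).
\end{split}
\end{equation}
The freeness of $x$ is
\[
\ell(x)=\frac{m\max(\mu_m(x),0)}{h(x)}\in[0,1].
\]
We ignore the finitely many points with $h(x)\le0$.

\begin{thm}\label{thm1}
Assume that
\begin{equation}\label{numvars}
n\ge d^22^{d+1}.
\end{equation}
Let $0\le\kappa<1$, and put
\[
\sigma=\min\Bigl(\frac{(1-\kappa)(n-d)}{n-3},\ \frac{d-2}{n-2}\Bigr).
\]
Then
\[
\#\{x\in X(\Q):H(x)\le B,\ \ell(x)<\kappa\}\ll B^{n-d-\sigma+\eps}.
\]
\end{thm}

By Birch's theorem \cite{Bir1962}, the number of points of height at most $B$ is $(c+o(1))B^{n-d}$, where $c>0$ if $X(\Q)\ne\emptyset$. The points of freeness at least $\kappa$ therefore satisfy the same asymptotic formula, for every $\kappa<1$.

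Our second theorem describes the tangent lattices more finely. Siegel \cite{Sie1945} showed that the sum of a function over the nonzero vectors of a random unimodular lattice has mean equal to the integral of that function. Let $\Lambda^1_x$ be the dilate of $\Lambda_x$ with determinant $1$.

\begin{thm}\label{thm2}
Assume \eqref{numvars}, and let $f:X(\R)\times\R^n\to\R$ be continuous with compact support. Then
\[
\sum_{\substack{x\in X(\Q)\\H(x)\le B}}\ \sum_{\by\in\Lambda_x^1\setminus\{\bzero\}}f(x,\by)
=\sum_{\substack{x\in X(\Q)\\H(x)\le B}}\int_{\cT_x}f(x,\by)\d\by+o(B^{n-d})
\]
as $B\to\infty$.
\end{thm}

The natural comparison is with \cite[Theorem 1.1]{BS2020}. Assuming $n>3(d-1)2^{d-1}$, it gives a power saving in Theorem \ref{thm1} when $\kappa$ is less than a certain constant $c_{d,n}<1$; see \cite{BS2023} for function fields. That argument goes through the largest successive minimum of the rank $n-1$ lattice orthogonal to $\nabla F(\bx)$. This minimum is always $\gg H(x)^{(d-1)/(n-1)}$, so even an optimal bound for it could not take $\kappa$ beyond $(n-2)/(n-1)$. We work with $\Lambda_x$ itself and reach every $\kappa<1$. The price is the stronger hypothesis \eqref{numvars}.

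Following Browning and Sawin, we apply the circle method to the system
\begin{equation}\label{system}
F(\bx)=\by\cdot\nabla F(\bx)=0.
\end{equation}
The difficulty is that the relevant vectors $\by$ lie in a tube about $\R\bx$ of radius only $|\bx|^\delta$, which is far too thin for Weyl differencing. In \S\ref{pairs} we change variables to a reduced basis $\bu,\bv$ of $\Z\bx+\Z\by$. Typically both vectors have length about $|\bx|^{(1+\delta)/2}$, so there is room to difference (\S\ref{weyl}), but the coefficients of the system become large. In \S\ref{rational} we use a three-term recurrence to show that these large coefficients create no additional major arcs.

When $\bu$ is short we fix it, and sum over $\bv$ alone (\S\ref{short}). A similar division into cases occurs in work of Schindler \cite{Sch2016} and Brandes \cite{Bra2021}, and to treat the two resulting degrees we borrow a van der Corput step from Browning and Heath-Brown \cite{BHB2017}. We prove Theorem \ref{thm1} in \S\ref{upper}. In \S\ref{asymptotic} we count solutions to \eqref{system} asymptotically, and in \S\ref{siegel} we deduce Theorem \ref{thm2}.

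The following result is proved in \S\ref{final}. Peyre \cite[\S9]{Pey2017} asks about ordering rational points by $\mu_1$ instead of by height, and part (ii) gives the order of magnitude in that problem. For Grassmannians, an asymptotic formula is obtained in \cite{BHW2022}.

\begin{thm}\label{thm3}
Assume \eqref{numvars}, and that $X(\Q)\ne\emptyset$.

\emph{(i)} Let $A(B)\to\infty$, however slowly. Then all but $o(B^{n-d})$ of the points $x\in X(\Q)$ with $H(x)\le B$ satisfy
\[
\mu_1(x)-\mu_m(x)\le A(B),\qquad \ell(x)\ge1-\frac{A(B)}{\log B}.
\]

\emph{(ii)} For large $B$, we have $\#\{x\in X(\Q):\mu_1(x)\le\log B\}\asymp B^{n-2}$.
\end{thm}

We assume \eqref{numvars} from now on. It implies that $2\delta\le2^{-d}$, and that
\begin{equation}\label{Kdef}
K:=\frac{n}{(d-1)2^{d-1}}\ge\frac{4d^2}{d-1}=4d+4+\frac4{d-1}.
\end{equation}
Estimates involving $\eps$ are asserted for every $\eps>0$. Implied constants may depend on $F$, $\eps$, $\kappa$ and any fixed test functions, and $P$ is large in terms of these. We write $e(t)=e^{2\pi it}$ and $e_q(t)=e(t/q)$. The supremum norm is $|\cdot|_\infty$, the distance to the nearest integer vector in that norm is $\|\cdot\|$, and $\be_1,\ldots,\be_n$ is the standard basis. A \emph{box} is a product of intervals.

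\section{Tangent pairs}\label{pairs}

A \emph{tangent pair} is a solution to \eqref{system} in linearly independent vectors $\bx,\by\in\Z^n$, with $\by$ taken modulo $\Z\bx$. If $\bx$ is $k$ times a primitive vector, then $\by\mapsto\by_\perp$ is a $k$-to-one map from the tangent pairs with first entry $\bx$ onto $\Lambda_x\setminus\{\bzero\}$.

Let $P^{\delta/2}\le Y\le P^\delta$. We say that $(\bx,\by)$ has \emph{size} $(P,Y)$ if $|\bx|\asymp P$ and $|\by_\perp|\asymp Y$, with constants that are fixed in each application. The lattice $\Pi=\Z\bx+\Z\by$ then has determinant $|\bx\wedge\by|\asymp PY$. Given $W\ge1$, put
\[
U=(PY/W)^{1/2},\qquad V=(PYW)^{1/2},\qquad E=(P^{2d-1}Y)^{-1}.
\]
Call a basis $\bu,\bv$ of $\Pi$ \emph{oriented} if $\bu\wedge\bv=\bx\wedge\by$. For such a basis,
\begin{equation}\label{change}
\bx=s\bu+t\bv,\qquad \by=s'\bu+t'\bv,\qquad st'-ts'=1,
\end{equation}
with $s,t,s',t'\in\Z$. Suppose that $|\bu|\ll U$ and $|\bv|\ll V$. Taking the exterior product of $\bx$ with $\bu$ and with $\bv$ gives $t\ll P/V$ and $s\ll P/U$. Moreover $t\ne0$, since $|\bu|\ll(PY)^{1/2}$ is much smaller than $|\bx|$. Therefore
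\begin{equation}\label{adm}
\gcd(s,t)=1,\qquad t\ne0,\qquad |s|U+|t|V\asymp P.
\end{equation}

We call such pairs $(s,t)$ \emph{admissible}. There are $O(P/Y)$ of them, and if there are any then $Y\ll U\le V\ll P$. For each coprime pair $(s,t)$, fix one choice of $(s',t')$. Another choice would only change $\by$ by a multiple of $\bx$. Until the end of \S\ref{short}, the pair $(s,t)$ is admissible, and all estimates are uniform in it.

Let $\Gamma$ be the symmetric $d$-linear form with $\Gamma(\bx,\ldots,\bx)=d!F(\bx)$, and write
\[
F(a\bu+b\bv)=\sum_{j=0}^dF_j(\bu,\bv)a^jb^{d-j}.
\]
Then $F_0=F(\bv)$ and $F_1=\bu\cdot\nabla F(\bv)$. Given $\alpha,\beta\in\R$, define a linear functional on binary forms $p(a,b)$ of degree $d$ by
\[
\cD p=\alpha p(s,t)+\beta\Bigl(s'\frac{\partial p}{\partial a}+t'\frac{\partial p}{\partial b}\Bigr)(s,t),
\]
and put $\theta_j=\cD(a^jb^{d-j})$. Under \eqref{change}, we have
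\begin{equation}\label{phase}
\alpha F(\bx)+\beta\by\cdot\nabla F(\bx)=\sum_{j=0}^d\theta_jF_j(\bu,\bv).
\end{equation}
Write $\btet(\alpha,\beta)=(\theta_0,\ldots,\theta_d)$ and $D_j=U^jV^{d-j}$.

\begin{lemma}\label{algebra}
The linear map $\btet:\R^2\to\R^{d+1}$ has integer coefficients, and has a left inverse with integer coefficients. Its image is the plane
\begin{equation}\label{rec}
t^2\theta_{j+2}-2st\theta_{j+1}+s^2\theta_j=0\qquad(0\le j\le d-2).
\end{equation}
The map $(\alpha,\beta)\mapsto(\theta_0,\theta_1)$ preserves Haar measure on $(\R/\Z)^2$.
\end{lemma}

\begin{proof}
With $l_1=t'a-s'b$ and $l_2=sb-ta$, we have $\cD(l_1^d)=\alpha$ and $\cD(l_1^{d-1}l_2)=\beta$, which gives the left inverse. The functional $\cD$ kills all multiples of $l_2^2$, which gives \eqref{rec}. These $d-1$ equations are independent, as $t\ne0$. Finally,
\[
\theta_0=\alpha t^d+\beta dt't^{d-1},\qquad
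\theta_1=\alpha st^{d-1}+\beta(s't+(d-1)st')t^{d-2},
\]
and this integral linear map has determinant $-t^{2d-2}\ne0$.
\end{proof}

\begin{lemma}\label{rescale}
There is a matrix in a fixed compact subset of $\SL_2(\R)$, taking $(\bu/U,\bv/V)$ to $(\bx',\by')$, such that $\bx=P\bx'$ and $\by_\perp=Y\by'_\perp$. There is also a linear change of variables $(\alpha,\beta)\mapsto\bxi$, with $\d\alpha\d\beta=E\d\bxi$, such that \eqref{phase} equals
\[
\xi_1F(\bx')+\xi_2\by'\cdot\nabla F(\bx').
\]
We have $|\bxi|\asymp\max_jD_j|\theta_j|$.
\end{lemma}

\begin{proof}
Put $\tilde s=sU/P$ and $\tilde t=tV/P$, so that $\tilde s^2+\tilde t^2\asymp1$. Take the matrix with rows $(\tilde s,\tilde t)$ and $(-\tilde t,\tilde s)/(\tilde s^2+\tilde t^2)$. Then $\bx\wedge Y\by'=\bx\wedge\by$ identically, so $\by=Y\by'+\lambda\bx$ for a constant $\lambda$. By Euler's identity we may take
\[
\bxi=(P^d(\alpha+d\lambda\beta),\,P^{d-1}Y\beta).
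\]
The polynomial \eqref{phase} has largest coefficient $\asymp|\bxi|$ in the variables $\bx',\by'$, and $\asymp\max_jD_j|\theta_j|$ in the variables $\bu/U,\bv/V$. These two sizes are comparable, by compactness.
\end{proof}

\section{Weyl differencing}\label{weyl}

The two lemmas in this section are variants of Birch's estimates \cite{Bir1962}. Unequal boxes are treated in \cite{Sch2014}, and the device of isolating one coefficient $\theta_j$ at a time is used in \cite{Bra2014}. We will use the standard fact that an affine variety of dimension $r$, defined by $O(1)$ polynomials of degree $O(1)$, has $O(R^r)$ integer points of norm at most $R$, for $R\ge1$.

\begin{lemma}\label{multi}
Let $k\ge2$, and let $G$ be a symmetric $k$-linear form on $\R^n$ with integer coefficients of size at most $A$. Let $\rho$ be the codimension in $\C^{(k-1)n}$ of the variety $\{G(\bz_1,\ldots,\bz_{k-1},\cdot)=0\}$. Let $1\le R\le Z_1\le\ldots\le Z_k$, with $Z_k\ge2$. For $\theta\in\R$, put
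\[
\Upsilon=(Z_1\cdots Z_k)^{-n}\sum_{\substack{|\bz_i|_\infty<Z_i\\(1\le i<k)}}\ \prod_{l\le n}\min\bigl(Z_k,\|\theta G(\bz_1,\ldots,\bz_{k-1},\be_l)\|^{-1}\bigr).
\]
Then either $\Upsilon\ll Z_k^\eps R^{-\rho}$, or there exists $q\in\N$ such that
\[
q\ll AR^{k-1},\qquad\|q\theta\|<R^{k-1}/(Z_1\cdots Z_k).
\]
The implied constants depend only on $n,k$ and $\eps$.
\end{lemma}

\begin{proof}
Let $N$ count the tuples in the sum for which $\|\theta G(\bz_1,\ldots,\bz_{k-1},\be_l)\|$ is less than $1/Z_k$ for all $l$. The usual pigeonhole argument \cite[ch.~13]{Dav2005} gives
\[
\Upsilon\ll Z_k^\eps(Z_1\cdots Z_{k-1})^{-n}N.
\]
Let $\mathcal L$ be a real symmetric $n\times n$ matrix, let $1\le Z\le Z'$ with $Z'\ge2$, and let $0<c\le1$. Davenport's shrinking lemma \cite[Lemma 12.6]{Dav2005} asserts that
\[
\#\{|\bz|_\infty<Z:\|\mathcal L\bz\|<1/Z'\}\ll_n c^{-n}\#\{|\bz|_\infty<cZ:\|\mathcal L\bz\|<c/Z'\}.
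\]
Apply this to each $\bz_i$ in turn, with $c=R/Z_i$. We obtain $\Upsilon\ll Z_k^\eps R^{-(k-1)n}N'$, where $N'$ counts tuples with $|\bz_i|_\infty<R$ and
\[
\|\theta G(\bz_1,\ldots,\bz_{k-1},\be_l)\|<R^{k-1}/(Z_1\cdots Z_k)\qquad(1\le l\le n).
\]
If one of these values of $G$ is nonzero, its modulus serves as $q$. Otherwise $N'\ll R^{(k-1)n-\rho}$.
\end{proof}

The cone $\{\Gamma(\bz_1,\ldots,\bz_{d-1},\cdot)=0\}$ meets the diagonal only at the origin, since $F$ is nonsingular. Hence
\begin{equation}\label{dim}
\dim\{\Gamma(\bz_1,\ldots,\bz_{d-1},\cdot)=0\}\le(d-2)n,
\end{equation}
and $\rho\ge n$ when $G=\Gamma$.

For $\theta\in\R$ and $D\ge1$, define
\[
\langle\theta\rangle_D=\min_{q\in\N}\max(q,D\|q\theta\|).
\]
Dirichlet's theorem gives $\langle\theta\rangle_D\le D^{1/2}$, and for $Q\ge1$ we have
\begin{equation}\label{level}
\meas\{\theta\in[0,1]:\langle\theta\rangle_D\le Q\}\ll Q^2/D.
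\end{equation}
For $\btet\in\R^{d+1}$, put $\cQ(\btet)=\max_j\langle\theta_j\rangle_{D_j}$.

\begin{lemma}\label{Weyl}
Let $2\le U\le V$ be arbitrary, and let $\btet\in\R^{d+1}$. Let $\bu$ and $\bv$ run through boxes with sides $O(U)$ and $O(V)$ respectively. Then, uniformly in the real linear form $l$,
\[
\sum_{\bu,\bv}e\Bigl(\sum_j\theta_jF_j(\bu,\bv)+l(\bu,\bv)\Bigr)\ll(UV)^nV^\eps\min(\cQ(\btet),U^{d-1})^{-K}.
\]
For any fixed $\bu$, the sum over $\bv$ alone is $O(V^{n+\eps}\langle\theta_0\rangle_{D_0}^{-K})$.
\end{lemma}

\begin{proof}
By subdividing, we may suppose that the sides are shorter than $U$ and $V$. Call the sum $S$, and fix $j$. Apply Weyl differencing $d-1$ times, with $\min(j,d-1)$ of the shifts $\bz_i$ acting on $\bu$ and the others on $\bv$. The resulting phase has degree at most one, and does not involve $l$. If $j<d$ then its dependence on $\bv$ is through $\theta_j\Gamma(\bz_1,\ldots,\bz_{d-1},\bv)$. If $j=d$ then its dependence on $\bu$ is through $\theta_d\Gamma(\bz_1,\ldots,\bz_{d-1},\bu)$. Summing over that variable gives
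\[
(|S|/(UV)^n)^{2^{d-1}}\ll\Upsilon,
\]
where $G=\Gamma$ and $\theta=\theta_j$, and where $j$ of the $Z_i$ equal $U$ and the rest equal $V$.

Take $R=c\min(\langle\theta_j\rangle_{D_j},U^{d-1})^{1/(d-1)}$, for a small constant $c>0$. If $R<1$ then the trivial bound suffices. Otherwise the second alternative of Lemma \ref{multi} contradicts the definition of $\langle\theta_j\rangle_{D_j}$, so $\Upsilon\ll V^\eps R^{-n}$. Choosing the best $j$ proves the first assertion.

The second follows in the same way, with $j=0$. Now $R$ may be as large as $V$, and $\langle\theta_0\rangle_{D_0}\le V^{d/2}\le V^{d-1}$.
\end{proof}

\section{Rational approximations}\label{rational}

We next show that rational approximations to $\btet(\alpha,\beta)$ arise from rational approximations to $(\alpha,\beta)$. Write $\cQ(\alpha,\beta)=\cQ(\btet(\alpha,\beta))$, and put
\[
\fB(Q)=\{(\alpha,\beta)\in\R^2:D_j|\theta_j|\le Q\quad(0\le j\le d)\}.
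\]
By Lemma \ref{rescale}, this set has measure $O(Q^2E)$.

\begin{lemma}\label{exact}
Let $1\le Q\le U^{(d-2)/3}$. Then $\{\cQ(\alpha,\beta)\le Q\}$ is covered, modulo $\Z^2$, by at most $Q^{2d+2}$ sets $\br+\fB(Q)$, in each of which $\br\in\Q^2$ has common denominator at most $Q^{d+1}$.
\end{lemma}

\begin{proof}
Suppose $\cQ(\alpha,\beta)\le Q$. Then $\theta_j=a_j/q_j+\zeta_j$, where $q_j\le Q$ and $|\zeta_j|\le Q/(q_jD_j)$. By \eqref{rec}, the number
\[
q_jq_{j+1}q_{j+2}(t^2\zeta_{j+2}-2st\zeta_{j+1}+s^2\zeta_j)
\]
is an integer, for $0\le j\le d-2$. By \eqref{adm}, it is
\[
\ll\frac{Q^3P^2}{U^{j+2}V^{d-j}}\le\frac{Q^3}{Y^2U^{d-2}}\le Y^{-2},
\]
so it vanishes. Lemma \ref{algebra} now gives $(\zeta_j)=\btet(\bb)$ for some $\bb\in\R^2$, and plainly $\bb\in\fB(Q)$.

The point $\br=(\alpha,\beta)-\bb$ satisfies $\btet(\br)=(a_j/q_j)$. Applying the integral left inverse, we see that $q_0\cdots q_d\br\in\Z^2$, and that the fractions $a_j/q_j$ modulo $1$ determine $\br$ modulo $\Z^2$. There are at most $Q^2$ choices for each fraction.
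\end{proof}

\begin{lemma}\label{minor}
For all $Q\ge1$, we have
\[
\int_{\substack{(\alpha,\beta)\in[0,1]^2\\\cQ(\alpha,\beta)\ge Q}}\min(\cQ(\alpha,\beta),U^{d-1})^{-K}\d\alpha\d\beta\ll EQ^{-4/(d-1)}+U^{-4d^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{Kdef} and a dyadic decomposition, it suffices to show that
\[
\meas\{(\alpha,\beta)\in[0,1]^2:\cQ(\alpha,\beta)\le Q\}\ll Q^{4d+4}E\qquad(Q\ge1).
\]
If $Q\le U^{(d-2)/3}$, then Lemma \ref{exact} gives the bound $Q^{2d+4}E$. For larger $Q$, we use only the conditions on $\theta_0$ and $\theta_1$. By Lemma \ref{algebra} and \eqref{level}, the measure is
\[
\ll\frac{Q^4}{D_0D_1}=Q^4E(U/Y)^{2d-2}\le Q^{4+6(d-1)/(d-2)}E\le Q^{16}E.
\]
This suffices, as $d\ge3$.
\end{proof}

\section{A fixed short vector}\label{short}

Lemma \ref{Weyl} saves too little when $U$ is small, so here we fix $\bu$. The outcome depends on the codimension $\rho(\bu)$, in $\C^{(d-2)n}$, of the variety
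\[
\{\Gamma(\bu,\bz_1,\ldots,\bz_{d-2},\cdot)=0\}.
\]
These varieties are cones. By upper semicontinuity of fibre dimension, the set $\{\bu\in\C^n:\rho(\bu)\le\rho\}$ is a Zariski closed cone, and by \eqref{dim} its dimension is at most $\rho$. Hence $1\le\rho(\bu)\le n$ for $\bu\ne\bzero$, and
\begin{equation}\label{strata}
\#\{\bu\in\Z^n:|\bu|\ll U,\ \rho(\bu)\le\rho\}\ll U^\rho.
\end{equation}

\begin{lemma}\label{fixed}
Fix $\bu\in\Z^n$ with $0<|\bu|\ll U$. The number of $\bv\in\Z^n$ with $|\bv|\ll V$ for which \eqref{change} solves \eqref{system} is
\[
\ll V^{n-d+\eps}\bigl(UV^{1-d}+V^{-\rho(\bu)/2^d}\bigr).
\]
\end{lemma}

\begin{proof}
We may restrict $\bv$ to a box with sides shorter than $V$. Let $S$ be the exponential sum over this box with phase \eqref{phase}, that is, with phase
\[
\theta_0F(\bv)+\theta_1\bu\cdot\nabla F(\bv)+(\text{terms of degree at most $d-2$ in $\bv$}).
\]
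We must bound $\int_{[0,1]^2}|S|\d\alpha\d\beta$. Our estimates for $|S|$ will depend only on $\theta_0$ and $\theta_1$, so by Lemma \ref{algebra} we may integrate over these instead.

Put $Q_0=\langle\theta_0\rangle_{V^d}$ and $\rho=\rho(\bu)$. Lemma \ref{Weyl} gives
\begin{equation}\label{first}
S\ll V^{n+\eps}Q_0^{-K}.
\end{equation}
By \eqref{level}, and as $K\ge2d$, the range $Q_0>V^{1/2}$ contributes $O(V^{n-2d+1+\eps})$, which is acceptable.

Now fix $\theta_0$ with $Q_0\le V^{1/2}$. Write $q_0\theta_0=a+\zeta$, where $a\in\Z$, $q_0\le Q_0$ and $|\zeta|\le Q_0V^{-d}$. Put $Z=V/Q_0$. Van der Corput's inequality, with shifts $q_0\bk$, gives
\[
|S|^2\ll(V/Z)^n\sum_{|\bk|_\infty<Z}|S_\bk|,
\]
where $S_\bk$ is a sum over a box of the differenced phase. The polynomial
\[
p_\bk(\bv)=(F(\bv+q_0\bk)-F(\bv))/q_0
\]
has integer coefficients, and its derivatives of order $i$ are $O(ZV^{d-1-i})$. Thus $\theta_0F$ contributes to $S_\bk$ only the factor $e(\zeta p_\bk(\bv))$, whose derivatives of order $i$ are $O(V^{-i})$. Partial summation removes this factor, at the cost of passing to a smaller box.

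The remaining phase has degree at most $d-2$, and its part of that degree is
\[
q_0\theta_1\Gamma(\bu,\bk,\bv,\ldots,\bv)/(d-2)!.
\]
After $d-3$ Weyl differencing steps and H\"older's inequality, we reach
\[
(|S|/V^n)^{2^{d-2}}\ll\Upsilon,
\]
where $k=d-1$, $G=\Gamma(\bu,\cdot,\ldots,\cdot)$, $\theta=q_0\theta_1$, $Z_1=Z$ and $Z_2=\ldots=Z_k=V$.

Let $1\le R\le V^{1/2}$, so that $R\le Z$. By Lemma \ref{multi},
\begin{equation}\label{second}
S\ll V^{n+\eps}R^{-\rho/2^{d-2}}
\end{equation}
unless $\|qq_0\theta_1\|<Q_0R^{d-2}V^{1-d}$ for some $q\in\N$ with $q\ll UR^{d-2}$. These exceptional $\theta_1$ form a set $\mathcal E(R)\subset[0,1]$ of measure $O(UQ_0R^{2d-4}V^{1-d})$.

Given $\theta_1$, consider the least power of two $R\le V^{1/2}$ with $\theta_1\in\mathcal E(R)$. Then \eqref{second} holds for this $R$, since it holds for $R/2$ or is trivial. If there is no such $R$, then \eqref{second} holds with $R=V^{1/2}$. We take the geometric mean of \eqref{first} and \eqref{second}, and use $K\ge6$. The integral of the resulting majorant over $\theta_1$ is
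\begin{align*}
&\ll V^{n+\eps}Q_0^{-3}\Bigl(V^{-\rho/2^d}+\sum_{R=2^i\le V^{1/2}}UQ_0V^{1-d}R^{2d-4-\rho/2^{d-1}}\Bigr)\\
&\ll V^{n+2\eps}Q_0^{-2}\bigl(UV^{1-d}+V^{-\rho/2^d}\bigr).
\end{align*}
In the last step we bounded each term by its value at $R=1$ or $R=V^{1/2}$, and used $U\le V$. Finally, \eqref{level} gives $\int_0^1Q_0^{-2}\d\theta_0\ll V^{\eps-d}$.
\end{proof}

\section{An upper bound}\label{upper}

We now combine the two approaches, and prove Theorem \ref{thm1}.

\begin{prop}\label{bound}
Let $P^{\delta/2}\le Y\le P^\delta$ and $W\ge1$. The number of tangent pairs of size $(P,Y)$ with $\lambda_1(\Pi)\ll(PY/W)^{1/2}$ is
\[
\ll P^{n-d+\eps}\bigl(W^{-1}(Y/P^\delta)^m+P^{-\delta}\bigr).
\]
\end{prop}

\begin{proof}
After a dyadic decomposition, which increases $W$, we may assume that $\lambda_1(\Pi)\asymp U$. Then $\Pi$ has an oriented basis with $|\bu|\asymp U$ and $|\bv|\ll V$. Replacing $\bv$ by $\bv+k\bu$, for $0\le k\le W$, gives at least $W$ such bases.

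Let $N$ be the maximum, over admissible $(s,t)$, of the number of $(\bu,\bv)$ of these sizes for which \eqref{change} solves \eqref{system}. The number of tangent pairs in question is then
\[
\ll W^{-1}(P/Y)N=\tau^2N,\qquad\text{where }\tau=U/Y=P/V\gg1.
\]

First suppose that $U\ge P^{1/(2d+2)}$. Orthogonality and Lemmas \ref{Weyl} and \ref{minor} give $N\ll(PY)^nP^\eps(E+U^{-4d^2})$. As $m\delta=d-2$, we have
\[
\tau^2(PY)^nE=W^{-1}P^{n-d}(Y/P^\delta)^m
\]
and
\[
\tau^2(PY)^nU^{-4d^2}=P^nY^mU^{2-4d^2}\le P^{n-d-1/(d+1)}\le P^{n-d-\delta}.
\]

Now suppose that $U<P^{1/(2d+2)}$. By \eqref{strata}, and as $n/2^d\ge d-1$,
\[
\sum_{0<|\bu|\ll U}V^{-\rho(\bu)/2^d}\ll\sum_{\rho=1}^n(UV^{-1/2^d})^\rho\ll UV^{-1/2^d}+U^nV^{1-d}.
\]
Lemma \ref{fixed} therefore gives $N\ll V^{n-d+\eps}(U^{n+1}V^{1-d}+UV^{-1/2^d})$. Substituting $V=P/\tau$ and $U=\tau Y$, we find that
\[
\tau^2U^{n+1}V^{n-2d+1}=P^{n-2d+1}U^{2d+2}Y^{m+1-2d}\le P^{n-d}Y^{1-2d}\le P^{n-d-\delta}.
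\]
Since $\tau\gg1$ and $2\delta\le2^{-d}$, we also have
\[
\tau^2UV^{n-d-1/2^d}\ll YP^{n-d-1/2^d}\le P^{n-d-\delta}.\qedhere
\]
\end{proof}

From \eqref{slopes} we have $\mu_m(x)\ge h(x)-(m-1)\mu_1(x)$. Hence
\begin{equation}\label{spread}
\mu_1(x)-\mu_m(x)\le m\mu_1(x)-h(x)=-m\log\lambda_1(\Lambda_x^1)+O(1)
\end{equation}
and
\begin{equation}\label{free}
(1-\ell(x))h(x)\le h(x)-m\mu_m(x)\le-m(m-1)\log\lambda_1(\Lambda^1_x)+O(1).
\end{equation}

Suppose that $P/2<H(x)\le P$ and $\ell(x)<\kappa$. Then \eqref{free} gives $\lambda_1(\Lambda_x^1)\ll P^{-\sigma/m}$. By \eqref{det}, the lattice $\Lambda_x$ has a nonzero vector of length $O(Y)$, where $Y=P^{\delta-\sigma/m}\ge P^{\delta/2}$. A suitable multiple has length $\asymp Y$, so $\bx$ belongs to a tangent pair of size $(P,Y)$.

Every such pair satisfies $\lambda_1(\Pi)\ll(PY)^{1/2}$, by Minkowski's theorem. Proposition \ref{bound}, with $W=1$, now shows that there are $O(P^{n-d-\sigma+\eps})$ possibilities for $x$. Summing over dyadic $P$ completes the proof of Theorem \ref{thm1}.

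\section{An asymptotic formula}\label{asymptotic}

From here on $Y=P^\delta$. Fix $\psi:\Z^n\to[0,1]$, periodic modulo $M$, and a smooth function $\Phi$ with compact support in $(\R^n\setminus\{\bzero\})^2$. Define
\[
N(P;\psi,\Phi)=\sum_{\text{tangent pairs}}\psi(\bx)\Phi(\bx/P,\by_\perp/Y).
\]
Let $\nu$ be surface measure on $\{\bx\ne\bzero:F(\bx)=0\}$, divided by $|\nabla F|$. Our singular integral is
\[
\fJ(\Phi)=\int\frac{|\bx|}{|\nabla F(\bx)|}\int_{\cT_x}\Phi(\bx,\by)\d\by\d\nu(\bx).
\]
Our singular series is
\[
\fS(\psi)=\sum_{q\in\N}\ \sum_{\substack{a,b\bmod q\\\gcd(a,b,q)=1}}A_\psi(q,a,b),
\]
where
\[
A_\psi(q,a,b)=(qM)^{-2n}\sum_{\bx,\by\bmod qM}\psi(\bx)e_q(aF(\bx)+b\by\cdot\nabla F(\bx)).
\]
To see that it converges, expand $\psi$ in additive characters, and apply Lemma \ref{Weyl} with $U=V=2qM$ and $\btet=(a/q,b/q,0,\ldots,0)$. Here $\langle\theta_0\rangle_{D_0}$ and $\langle\theta_1\rangle_{D_1}$ are the reduced denominators of $a/q$ and $b/q$, so $\cQ(\btet)\ge q^{1/2}$. Thus
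\begin{equation}\label{Abound}
A_\psi(q,a,b)\ll_Mq^{-4}\qquad(\gcd(a,b,q)=1).
\end{equation}

\begin{prop}\label{asym}
We have $N(P;\psi,\Phi)=(\fS(\psi)\fJ(\Phi)+o(1))P^{n-d}$.
\end{prop}

To prove this, we first choose bases for $\Pi$ smoothly. For linearly independent $\bu,\bv\in\R^n$, put
\[
z(\bu,\bv)=(\bu\cdot\bv+i|\bu\wedge\bv|)/|\bu|^2.
\]
As $\bu,\bv$ runs through the oriented bases of a lattice, this point runs through an orbit of $\SL_2(\Z)$ on the upper half-plane.

Take smooth functions $\phi_1,\phi_2\ge0$. Let $\phi_1$ be supported in $[-1,1]$ and positive on $[-1/2,1/2]$. Let $\phi_2$ vanish on $(-\infty,1/2]$ and equal $1$ on $[3/4,\infty)$. Put
\[
\chi_0(z)=\phi_1(\Re z)\phi_2(\Im z),\qquad
\chi(z)=\chi_0(z)\Big/\sum_{\gamma\in\SL_2(\Z)}\chi_0(\gamma z).
\]
The denominator is positive and locally finite. For $\Im z>2$, the function $\chi$ depends only on $\Re z$, so each of its derivatives is bounded. A smooth dyadic partition of unity gives $\chi=\sum_W\chi_W$, over $W=1,2,4,\ldots$, where $\chi_W\ge0$ is supported on $\Im z\asymp W$ and has derivatives bounded independently of $W$.

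For linearly independent $\bx,\by\in\R^n$, let $\Xi_W(\bx,\by)$ be the sum of $\chi_W(z(\bu,\bv))$ over the oriented bases of $\Z\bx+\Z\by$. Then $\sum_W\Xi_W=1$. If $(\bx,\by)$ has size $(P,Y)$, then any basis contributing to $\Xi_W$ has $|\bu|\asymp U$ and $|\bv|\ll V$.

Fix a small $\eta\in(0,\delta]$, in terms of $n$ and $d$. By Proposition \ref{bound}, the terms with $W>P^\eta$ contribute $O(P^{n-d-\eta+\eps})$ to $N(P;\psi,\Phi)$. Now let $W\le P^\eta$, so that $U\ge P^{1/2}$. The contribution of $\Xi_W$ is
\begin{equation}\label{orth}
\sum_{\gcd(s,t)=1}\int_{[0,1]^2}S(\alpha,\beta)\d\alpha\d\beta,
\end{equation}
where, with $\bx$ and $\by$ given by \eqref{change},
\begin{align*}
S(\alpha,\beta)&=\sum_{\bu,\bv\in\Z^n}\psi(\bx)w(\bu,\bv)e(\alpha F(\bx)+\beta\by\cdot\nabla F(\bx)),\\
w(\bu,\bv)&=\chi_W(z(\bu,\bv))\Phi(\bx/P,\by_\perp/Y).
\end{align*}
The weight $w$ vanishes identically unless $(s,t)$ is admissible. Regard it as a function of $(\bu/U,\bv/V)$, or of $(\bx',\by')$. By Lemma \ref{rescale} and the identity $z(\bu,\bv)=Wz(\bu/U,\bv/V)$, it is supported in a fixed compact set on which $|\bx'|\asymp1$, and its derivatives of order $k$ are $O(W^k)$.

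Let $\omega$ be the measure on the real solutions of \eqref{system} with $\bx\ne\bzero$ given by
\[
\d\omega=|\nabla F(\bx)|^{-1}\d\by\d\nu(\bx),
\]
where $\d\by$ is Lebesgue measure on the hyperplane orthogonal to $\nabla F(\bx)$.

\begin{lemma}\label{circle}
For admissible $(s,t)$, we have
\[
\int_{[0,1]^2}S(\alpha,\beta)\d\alpha\d\beta=\fS(\psi)\int w\d\omega+O\bigl((PY)^nEW^{2n+1}P^{-1/(100d^2)}\bigr).
\]
\end{lemma}

\begin{proof}
Put $Q=P^{1/(100d)}$. Our major arcs are the sets $\br+\fB(Q)$ modulo $\Z^2$, where $\br=(a/q,b/q)$ with $q\le Q^{d+1}$ and $\gcd(a,b,q)=1$.

These arcs do not overlap. Indeed, suppose $\br+\bb\equiv\br'+\bb'$, with $\bb,\bb'\in\fB(Q)$. The entries of $\btet(\bb-\bb')$ are then rationals with denominator at most $Q^{2d+2}$ and modulus at most $2Q/U^d$. They must vanish, so $\bb=\bb'$ and $\br\equiv\br'$.

On the minor arcs we have $\cQ(\alpha,\beta)>Q$, by Lemma \ref{exact}. Expand $\psi$ in additive characters, and write $w$ in terms of its Fourier transform, which has $L^1$ norm $O(W^{2n+1})$. This only introduces linear phases. By Lemmas \ref{Weyl} and \ref{minor}, the minor arcs contribute
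\[
\ll W^{2n+1}(PY)^nP^\eps(EQ^{-4/(d-1)}+U^{-4d^2}).
\]
This is acceptable, as $U^{-4d^2}\le P^{-2d^2}\le E/P$.

For $\bb=(b_1,b_2)\in\R^2$, put
\[
I(\bb)=\int_{\R^{2n}}w(\bu,\bv)e(b_1F(\bx)+b_2\by\cdot\nabla F(\bx))\d\bu\d\bv.
\]
If $\bb\in\fB(Q)$, then the integrand has gradient $O(WQ/U)$. Splitting into residue classes modulo $qM$, and noting that \eqref{change} is unimodular, we obtain
\[
S(\br+\bb)=A_\psi(q,a,b)I(\bb)+O((PY)^nqWQ/U).
\]
The major arcs have total measure $O(Q^{3d+5}E)$. The error terms therefore contribute $O((PY)^nEWQ^{4d+7}/U)$, which is acceptable.

It remains to complete the sum and the integral. On the support of $w$, the phase $\xi_1F(\bx')+\xi_2\by'\cdot\nabla F(\bx')$ has gradient $\gg|\bxi|$, since $|\nabla F(\bx')|\gg1$ and $|\by'|\ll1$. Integrating by parts three times gives
\[
I(\bb)\ll(PY)^nW^3(1+|\bxi|)^{-3}.
\]
By Lemma \ref{rescale} and \eqref{Abound}, we may extend the integral to $\R^2$ and the sum to all $q$, with error $O((PY)^nEW^3/Q)$. Finally, the map $(\bx,\by)\mapsto(F(\bx),\by\cdot\nabla F(\bx))$ is a submersion on the support of $w$, so Fourier inversion gives $\int_{\R^2}I(\bb)\d\bb=\int w\d\omega$.
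\end{proof}

We have $(P/Y)(PY)^nE=P^{n-d}$. As $\eta$ is small, the errors from Lemma \ref{circle} sum to $o(P^{n-d})$ over all admissible $(s,t)$ and all $W\le P^\eta$.

In the main term, write $\by=\by_\perp+(\lambda+j)\bx$, with $\by_\perp\in\cT_x$, $\lambda\in[0,1)$ and $j\in\Z$. The triples $(s,t,j)$ correspond bijectively to the oriented bases of $\Z\bx+\Z(\by_\perp+\lambda\bx)$. Hence $\sum_{W\le P^\eta}\sum_{s,t}\int w\d\omega$ equals
\begin{equation}\label{unfold}
\int\frac{|\bx|}{|\nabla F(\bx)|}\int_{\cT_x}\Phi\Bigl(\frac\bx P,\frac\by Y\Bigr)\int_0^1\sum_{W\le P^\eta}\Xi_W(\bx,\by+\lambda\bx)\d\lambda\d\by\d\nu(\bx).
\end{equation}
The sum over $W$ lies in $[0,1]$. It equals $1$ unless some nonzero vector $a\bx+b(\by+\lambda\bx)$, with $a,b\in\Z$, has length $O(U_0)$, where $U_0=(P^{1-\eta}Y)^{1/2}$. In that case
\[
0<|b|\ll U_0/Y,\qquad\|b\lambda\|\ll U_0/P,
\]
which confines $\lambda$ to a set of measure $O(P^{-\eta})$. By homogeneity, and as $Y^m=P^{d-2}$, the expression \eqref{unfold} is $(\fJ(\Phi)+O(P^{-\eta}))P^{n-d}$. This proves Proposition \ref{asym}.

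\section{Siegel's formula}\label{siegel}

In this section we prove Theorem \ref{thm2}. We use Birch's theorem in the following form. If $\psi$ is periodic, and $G$ is continuous with compact support in $\R^n\setminus\{\bzero\}$, then
\begin{equation}\label{Birch}
\sum_{F(\bx)=0}\psi(\bx)G(\bx/P)=\Bigl(\fS_0(\psi)\int G\d\nu+o(1)\Bigr)P^{n-d},
\end{equation}
where
\[
\fS_0(\psi)=\sum_{q\in\N}\ \sum_{\substack{a\bmod q\\\gcd(a,q)=1}}A_\psi(q,a,0).
\]
This follows from the version for boxes and residue classes \cite[Theorem 1.2]{BHB2017}, on approximating $G$ by step functions.

We first control very short and very long vectors. Let $n_r(x)$ count the nonzero $\by\in\Lambda_x$ with $|\by|\le rH(x)^\delta$.

\begin{lemma}\label{tight}
We have
\[
\limsup_{B\to\infty}B^{d-n}\sum_{H(x)\le B}n_r(x)\ll r^m,
\]
uniformly in $r>0$. Moreover, $\sum_{H(x)\le B}n_r(x)\ll r^mB^{n-d}$ uniformly in $r\ge1$ and $B\ge1$.
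\end{lemma}

\begin{proof}
If a lattice has a nonzero vector of length at most $R$, then it has one with length in $[2R,3R]$. Translation by the latter injects the lattice points with $|\by|\le R$ into those with $R\le|\by|\le4R$.

Fix $\Phi_1\ge0$, majorising the indicator function of the region $1/2\le|\bx|\le1$, $|\bx|^\delta\le|\by|\le4|\bx|^\delta$. Put $\Phi_r(\bx,\by)=\Phi_1(\bx,\by/r)$. Then
\[
\sum_{P/2<H(x)\le P}n_r(x)\le N(P;1,\Phi_r),\qquad\fJ(\Phi_r)=r^m\fJ(\Phi_1).
\]
The first assertion follows from Proposition \ref{asym} and dyadic summation. For $r\ge1$, covering a ball by smaller balls gives $n_r(x)\ll r^m(n_1(x)+1)$, and the second assertion follows.
\end{proof}

For a function $\varphi$ on $\R^n\times\R^n$, put
\[
\cC(\varphi)=\sum_\bx\sum_{\by\in\Lambda^1_x\setminus\{\bzero\}}\varphi(\bx/P,\by),\qquad
\cV(\varphi)=\sum_\bx\int_{\cT_x}\varphi(\bx/P,\by)\d\by,
\]
where $\bx$ runs through the primitive zeros of $F$. Write
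\[
J(\varphi)=\int\int_{\cT_x}\varphi(\bx,\by)\d\by\d\nu(\bx).
\]

\begin{lemma}\label{smooth}
If $\varphi$ is smooth, with compact support in $(\R^n\setminus\{\bzero\})^2$, then $\cC(\varphi)=\cV(\varphi)+o(P^{n-d})$.
\end{lemma}

\begin{proof}
Let $L$ be a large integer, and put $M=\Delta\cdot L!$. The $O$-constants in this proof are independent of $L$. For $g\mid\Delta$, let $\psi_g$ be the indicator function of the conditions
\[
\gcd(\bx,M)=1,\qquad\gcd(\nabla F(\bx),\Delta)=g,
\]
and put
\[
\Phi_g(\bx,\by)=\varphi\bigl(\bx,(g|\bx|/|\nabla F(\bx)|)^{1/m}\by\bigr).
\]
Then $\fJ(\Phi_g)=J(\varphi)/g$. By \eqref{det}, the primitive vectors $\bx$ contribute exactly $\cC(\varphi)$ to $\sum_gN(P;\psi_g,\Phi_g)$.

Any other $\bx$ is $k$ times a primitive vector, for some $k>L$. In that case $H(x)\asymp P/k$ and $|\by_\perp|\ll k^\delta H(x)^\delta$. By Lemma \ref{tight}, these terms contribute
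\[
\ll\sum_{k>L}k\cdot k^{d-2}(P/k)^{n-d}\ll P^{n-d}/L.
\]
Proposition \ref{asym} therefore yields
\begin{equation}\label{Ccount}
P^{d-n}\cC(\varphi)=J(\varphi)\sum_{g\mid\Delta}g^{-1}\fS(\psi_g)+O(1/L)+o(1).
\end{equation}

By the Chinese remainder theorem, each of $\fS(\psi_g)$ and $\fS_0(\psi_g)$ is the product of a sum over $q\mid M^\infty$ and a sum over $q$ coprime to $M$. The second factors do not involve $\psi_g$, and are $1+O(1/L)$ by the case $\psi=1$ of \eqref{Abound}. By orthogonality, the first factors are the limits as $k\to\infty$ of
\[
M^{k(1-n)}\sum_{\substack{\bx\bmod M^k\\F(\bx)\equiv0}}\psi_g(\bx)\gcd(\nabla F(\bx),M^k)
\quad\text{and}\quad
M^{k(1-n)}\sum_{\substack{\bx\bmod M^k\\F(\bx)\equiv0}}\psi_g(\bx),
\]
respectively. The greatest common divisor equals $g$ whenever $\psi_g(\bx)=1$. As $0\le\fS_0(\psi_g)\le\fS_0(1)$, we conclude that
\begin{equation}\label{series}
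\fS(\psi_g)=g\fS_0(\psi_g)+O(1/L).
\end{equation}

On the other hand, the imprimitive zeros of $F$ with $|\bx|\ll P$ and $\gcd(\bx,M)=1$ number $O(P^{n-d}/L)$. So \eqref{Birch} gives
\[
P^{d-n}\cV(\varphi)=J(\varphi)\sum_{g\mid\Delta}\fS_0(\psi_g)+O(1/L)+o(1).
\]
Compare this with \eqref{Ccount} and \eqref{series}, and let $P\to\infty$ and then $L\to\infty$.
\end{proof}

Theorem \ref{thm2} asserts that $\cC(\varphi)=\cV(\varphi)+o(P^{n-d})$ when $P=B$ and $\varphi(\bx,\by)$ is $f(x,\by)$ times the indicator function of $|\bx|\le1$. Only the values of $\varphi$ with $F(\bx)=0$ matter.

Let $r>0$ be small. By Lemma \ref{tight} and \eqref{det}, the regions $|\bx|\le r$ and $|\by|\le r$ contribute $O(rP^{n-d})$ to each side, once $P$ is large in terms of $r$. We may therefore multiply $\varphi$ by a continuous cutoff which vanishes near $\bx=\bzero$ and near $\by=\bzero$, and equals $1$ outside these regions.

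The sphere $|\bx|=1$ is $\nu$-null. Hence the resulting function lies between two functions $\varphi^-\le\varphi^+$ as in Lemma \ref{smooth}, with $J(\varphi^+-\varphi^-)<r$. By \eqref{Birch}, we have $\cV(\varphi^+-\varphi^-)\ll rP^{n-d}$ for large $P$. Both $\cC$ and $\cV$ are monotone, so Lemma \ref{smooth} gives
\[
\limsup_{P\to\infty}P^{d-n}|\cC(\varphi)-\cV(\varphi)|\ll r.
\]
Letting $r\to0$ completes the proof of Theorem \ref{thm2}.

\section{Slopes}\label{final}

Here we prove Theorem \ref{thm3}. By Lemma \ref{tight} and \eqref{det},
\begin{equation}\label{cusp}
\limsup_{B\to\infty}B^{d-n}\#\{x\in X(\Q):H(x)\le B,\ \lambda_1(\Lambda_x^1)\le r\}\ll r^m.
\end{equation}
Thus all but $o(B^{n-d})$ of the points of height at most $B$ satisfy both $H(x)\ge B^{1/2}$ and $-\log\lambda_1(\Lambda^1_x)\le A(B)^{1/2}$. Part (i) now follows from \eqref{spread} and \eqref{free}.

If $\mu_1(x)\le\log B$ then $h(x)\le m\log B$, so $H(x)\ll B^{m/(n-d)}$. Birch's theorem then gives the upper bound in (ii). For the lower bound, use \eqref{cusp} to fix $r>0$ such that $\lambda_1(\Lambda_x^1)>r$ for at least half of the points of height at most $P$, whenever $P$ is large. By \eqref{spread}, these points satisfy $m\mu_1(x)\le h(x)+O(1)$. Taking $P$ to be a small constant multiple of $B^{m/(n-d)}$ produces $\gg B^m$ points with $\mu_1(x)\le\log B$. This completes the proof of Theorem \ref{thm3}.

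We end with two questions that our argument leaves open. The first is whether the lattices $\Lambda_x^1$ equidistribute with respect to Haar measure. By \eqref{cusp} and Mahler's criterion no mass escapes, and by Theorem \ref{thm2} the first moment is correct, but these facts do not determine the limit. The second is whether Theorem \ref{thm1} holds throughout the range $n>3(d-1)2^{d-1}$ of \cite{BS2020}. Our additional factor of $d$ reflects the cost of handling forms of degrees $d$ and $d-1$ together in \S\ref{short}, so an improvement might begin there.

\end{document}
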